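\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts}
\numberwithin{equation}{section}
\renewcommand{\div}{\mathop{\rm div}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dt}{\partial_t}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}
\newtheorem{propos}[teor]{Proposition}
\newtheorem{obs}[teor]{Remark}

\begin{document}

\title[A selection principle for shock waves]{A selection principle for shock waves\\ of the compressible Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In several space dimensions the entropy inequality does not determine the solution of the isentropic Euler equations, even for Riemann data. We prove that every planar Riemann solution without vortex sheets is the unique minimizer of a time average of $\rho|u|^2+p(\rho)$ among all weak solutions with the same data. Measure-valued competitors are allowed, and the waves may have any strength. Curved shock fronts are selected to leading order. In the measure-valued class, no other combination of kinetic and internal energy selects a shock.
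\end{abstract}

\maketitle

\section{Introduction}

This note is about recognizing the physical solution of the isentropic Euler equations among the many solutions produced by convex integration. We exhibit a frame-indifferent functional whose only minimizer, for planar Riemann data without vortex sheets, is the classical solution made of shocks and rarefaction waves.

We work on the torus $\T^n$, $n\geq2$. The density $\rho$ and the momentum $m=\rho u$ of the gas satisfy
\begin{equation}\label{eq:euler}
\left\{\begin{array}{l}
\dt\rho+\div m=0\\
\dt m+\div\left(\frac{m\otimes m}{\rho}\right)+\nabla p(\rho)=0\\
(\rho,m)(\cdot,0)=(\rho^0,m^0),
\end{array}\right.
\end{equation}
where $p(\rho)=\kappa\rho^\gamma$, $\kappa>0$ and $\gamma>1$. A weak solution is an \emph{entropy solution} if
\begin{equation}\label{eq:entropy}
\dt\eta+\div\big[(\eta+p(\rho))u\big]\leq0,\qquad \eta=\frac{|m|^2}{2\rho}+\frac{p(\rho)}{\gamma-1}.
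\end{equation}

De Lellis and Sz\'ekelyhidi \cite{DS} showed that entropy solutions are not unique, and Chiodaroli \cite{Ch} showed that this happens for every $C^1$ initial density and a suitable initial momentum. The same is now known for certain Riemann data \cite{CDK}, for all Riemann data whose classical solution contains a shock \cite{MK}, for certain smooth data \cite{CKMS}, and for dense sets of data \cite{CVY,BM}. Rarefaction waves, in contrast, are unique \cite{CC,FK}. An additional selection principle is therefore needed, and its first test is whether it recovers the classical solution of the Riemann problem.

We propose to minimize
\begin{equation}\label{eq:J}
J_T(\rho,m)=\int_0^T\omega_T(t)\int_{\T^n}\Big(\frac{|m|^2}{\rho}+p(\rho)\Big)\,dx\,dt,
\end{equation}
where
\[
\omega_T(t)=\Big(1+\frac tT\Big)\log\frac Tt-2\Big(1-\frac tT\Big)\quad\text{for }0<t\le T,
\]
and $\omega_T=0$ for $t\geq T$. This weight is nonnegative, nonincreasing, convex and integrable, and
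\begin{equation}\label{eq:weight}
\omega_T''(t)=\frac{(1-t/T)_+}{t^2}.
\end{equation}
The functional involves no preferred direction. A Galilean boost changes it by a constant which depends only on the data.

We call $(\rho^0,m^0)$ a \emph{planar step datum} if it depends only on $x_1$, is piecewise constant with finitely many jumps, has $\rho^0>0$, and has constant tangential velocity $(u_2^0,\dots,u_n^0)$. Solving the one-dimensional Riemann problem at each jump gives an entropy solution $(\bar\rho,\bar m)$, up to the first time $T_*$ at which waves from different jumps meet. We call it the \emph{Riemann solution}. It may contain vacuum.

\begin{teor}\label{th:riemann}
Let $n\geq2$ and $\gamma>1$. Let $(\bar\rho,\bar m)$ be the Riemann solution of a planar step datum, and let $0<T\leq T_*$. Then every bounded weak solution $(\rho,m)$ of \eqref{eq:euler} with the same datum satisfies
\[
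J_T(\rho,m)\geq J_T(\bar\rho,\bar m),
\]
with equality only if the two solutions coincide on $\T^n\times[0,T]$. The same holds for all relaxed solutions in the sense of Definition \ref{def:relaxed}.
\end{teor}

\begin{obs}
The competitors need not be planar or self-similar, and they need not satisfy \eqref{eq:entropy}. The theorem includes the usual Riemann problem on $\R\times\T^{n-1}$, for every $T$, when the competitor agrees with $(\bar\rho,\bar m)$ for large $|x_1|$. To see this, add a distant jump and take a large period in $x_1$; the periods play no role in the proof.
\end{obs}

Several principles of this type have been examined. Dafermos' entropy rate criterion \cite{Da1} prefers solutions of smaller energy. For $1\le\gamma<3$, Chiodaroli and Kreml \cite{CK} found Riemann solutions which it rejects. Its local version fails as well \cite{Mar}; see \cite{CFKM} for the full Euler system. The least action principle of \cite{GGKS} prefers the Riemann solution to some wild solutions but not to all of them \cite{MP}; see also \cite{Gi}. In the measure-valued setting, the selections of \cite{BFH,FJL} are based on the energy and that of \cite{We} on the trace of the momentum flux. To our knowledge, no such principle had been shown to select a shock against all competitors. For $\gamma=3$ the integrand of \eqref{eq:J} is $2\eta$, so Theorem \ref{th:riemann} establishes a maximal dissipation principle at the endpoint excluded in \cite{CK}.

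The proof draws on three known ideas. Sideris \cite{Si} averaged the equations over planes and used the sign of the nonlinear terms. Brenier \cite{Br} certified the optimality of smooth solutions by a dual problem. Adjoint equations with discontinuous coefficients are a classical tool for uniqueness in one dimension, see \cite{LX}. The new points are the choice of the integrand and a positivity property of the wave operator in a wedge.

Section 2 contains the definitions and three further theorems. In Section 3 we reduce Theorem \ref{th:riemann} to an inequality for a scalar potential, and in Section 4 we prove the positivity property. Sections 5 and 6 treat shock fronts between nonconstant states. Section 7 constructs competitors for other functionals. The proofs are completed in Section 8.

\section{Weak, admissible and relaxed solutions to\\ the isentropic Euler system}

Weak limits of solutions carry defects in the convective term and in the pressure. We admit both among the competitors.

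\begin{defin}\label{def:relaxed}
A \emph{relaxed solution} on $[0,T]$ is a quadruple $U=(\rho,m,K,P)$ with the following properties.
\begin{itemize}
\item The functions $\rho\geq0$ and $m$ are weakly continuous in time with values in $L^\gamma$ and $L^{2\gamma/(\gamma+1)}$, and they equal $\rho^0,m^0$ at $t=0$.
\item $K(t)$ and $P(t)$ are weakly-$*$ measurable, essentially bounded families of measures on $\T^n$, with values in the symmetric matrices and in $\R$. For a.e.\ $t$ we have $m=0$ a.e.\ on $\{\rho=0\}$, and
\[
K\geq\frac{m\otimes m}{\rho},\qquad P\geq p(\rho).
\]
\item In the sense of distributions,
\begin{equation}\label{eq:relaxed}
\dt\rho+\div m=0,\qquad \dt m+\div K+\nabla P=0.
\end{equation}
\end{itemize}
It is \emph{dissipative} if, for a.e.\ $t$,
\begin{equation}\label{eq:energy}
\int_{\T^n}\Big(\frac12\tr K+\frac P{\gamma-1}\Big)(t)\leq\int_{\T^n}\eta(\rho^0,m^0)\,dx .
\end{equation}
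We set $J_T(U)=\int_0^T\omega_T\int_{\T^n}(\tr K+P)\,dt$.
\end{defin}

A bounded weak solution is a relaxed solution with $K=m\otimes m/\rho$ and $P=p(\rho)$. If it is an entropy solution, it is dissipative. Every relaxed solution conserves total mass and total momentum.

For $n=2,3$ and any datum of finite energy, a dissipative solution exists on every time interval \cite{BFH}. The principle can therefore be applied to all data. Possible ties are broken by a second, strictly convex minimization, as in \cite{FJL}.

\begin{teor}\label{th:selection}
Let $n\in\{2,3\}$ and $T>0$, and let the datum have finite energy. Then $J_T$ attains its minimum among dissipative solutions. Among the minimizers, exactly one pair $(\rho,m)$ minimizes $\int_0^T\!\int\eta(\rho,m)\,dx\,dt$. This pair agrees with any Lipschitz solution of positive density, as long as the latter exists. For a planar step datum and $T\le T_*$, it is the Riemann solution.
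\end{teor}

We next consider shocks between nonconstant states. By a \emph{shock front solution} we mean a weak solution $\bar U$ on $\T^n\times[0,T_0]$, with density bounded away from zero, which is smooth up to each side of a smoothly moving compact hypersurface $\Sigma_t$. We require that the gas cross $\Sigma_t$ and that the Lax inequalities
\begin{equation}\label{eq:lax}
w_->c_-,\qquad 0<w_+<c_+
\end{equation}
hold. Here $w$ is the normal velocity relative to the front, $c=\sqrt{p'(\rho)}$ is the sound speed, and the signs $-,+$ denote the upstream and downstream traces. Such solutions satisfy \eqref{eq:entropy}. Their local existence theory is due to Majda \cite{Maj}.

To measure the distance of $U$ from a solution $\bar U$ with velocity $\bar u$ and sound speed $\bar c$, we put
\begin{equation}\label{eq:hat}
\begin{aligned}
\hat K&=K-\bar u\otimes m-m\otimes\bar u+\rho\,\bar u\otimes\bar u,\\
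\hat P&=P-p(\bar\rho)-\bar c^2(\rho-\bar\rho),\qquad e=\tr\hat K+\hat P .
\end{aligned}
\end{equation}
The measure $e$ is nonnegative and is comparable to the usual relative energy.

\begin{teor}\label{th:front}
Let $\bar U$ be a shock front solution, and let $d(x,t)$ be the distance from $x$ to $\Sigma_t$. There are $T_1,c_0,C>0$ such that the following holds for $0<T\leq T_1$.
\begin{itemize}
\item[(i)] Every dissipative solution $U$ with the same datum satisfies
\begin{equation}\label{eq:front}
J_T(U)-J_T(\bar U)\geq c_0\int_0^{T/2}\!\!\int_{\T^n}\min\Big(1,\frac dT\Big)\,e\;dt-CT^3 .
\end{equation}
\item[(ii)] If $\bar U$ depends only on $(x_1,t)$ and has constant tangential velocity, it is the unique minimizer of $J_T$ among all relaxed solutions with its datum.
\end{itemize}
\end{teor}

The natural size of the two sides of \eqref{eq:front} is $T^2$. Indeed, the integral is at least of this order when $U$ differs from $\bar U$ by a fixed amount in a zone which opens linearly in time, as in \cite{CDK,CK,MK}. Every such competitor thus loses to $\bar U$ for small $T$. Moreover,
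\[
\liminf_{T\to0}T^{-2}\big(J_T(U)-J_T(\bar U)\big)\geq0
\]
for every dissipative competitor, and the same holds with any $t_0<T_0$ as initial time. In other words, all shock front solutions satisfy the rate criterion associated with \eqref{eq:J}.

The last theorem shows that the ratio of the two terms in \eqref{eq:J} is forced.

\begin{teor}\label{th:only}
Let $A\neq B$ be real numbers. Suppose that one jump of a planar step datum is resolved by a single shock. Then there are $T_1>0$ and a dissipative solution with this datum such that
\[
\int_{\T^n}(A\tr K+BP)(t)<\int_{\T^n}\big(A\bar\rho|\bar u|^2+Bp(\bar\rho)\big)(x,t)\,dx\qquad\text{for }0<t\leq T_1 .
\]
\end{teor}

This covers the energy for $\gamma\neq3$, the action, and the trace of the momentum flux.

These results do not amount to a full well-posedness theory. Data with vortex sheets are not treated, and for curved fronts we do not prove exact minimality. For general data we do not claim that the pair selected in Theorem \ref{th:selection} is a weak solution, that it is independent of $T$, or that it depends continuously on the datum.

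\section{Geometrical analysis}

Throughout, $\bar U$ is a Riemann solution or a shock front solution, and $U$ is a relaxed solution with the same datum. We write
\[
W=(\delta\rho,\delta m)=(\rho-\bar\rho,m-\bar m).
\]
In a vacuum sector issuing from a jump at $x_1=a$ we set $\bar c=0$ and $\bar u_1=(x_1-a)/t$, and we keep the constant tangential velocity.

\subsection{Convexity of the flux}

Let $\bar K=\bar\rho\,\bar u\otimes\bar u$ and $\bar P=p(\bar\rho)$. Then \eqref{eq:hat} can be written as
\begin{equation}\label{eq:expand}
K-\bar K=\bar u\otimes\delta m+\delta m\otimes\bar u-\delta\rho\,\bar u\otimes\bar u+\hat K,\qquad P-\bar P=\bar c^2\delta\rho+\hat P .
\end{equation}

\begin{lemm}\label{lem:convex}
We have $\hat K\geq0$ and $\hat P\geq0$, and $e=0$ if and only if $U=\bar U$. Suppose that $\bar\rho$ is bounded away from zero, and let $e_0$ be the density of the absolutely continuous part of $e$. Then, for every $\varepsilon>0$,
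\begin{equation}\label{eq:W}
|W|\leq C(e_0^{1/2}+e_0),\qquad |W|\leq\varepsilon e_0+C_\varepsilon .
\end{equation}
\end{lemm}

\begin{proof}
The first two assertions follow from the strict convexity of $p$ and the identities
\begin{align*}
\hat K&=\Big(K-\frac{m\otimes m}\rho\Big)+\rho(u-\bar u)\otimes(u-\bar u),\\
\hat P&=(P-p(\rho))+\big(p(\rho)-p(\bar\rho)-p'(\bar\rho)\delta\rho\big).
\end{align*}
The last bracket is bounded below by a multiple of $|\delta\rho|^2$ for $|\delta\rho|\le1$, and by a multiple of $|\delta\rho|^\gamma$ otherwise. Together with $|\delta m|\leq(\rho e_0)^{1/2}+|\bar u||\delta\rho|$ and Young's inequality, this gives \eqref{eq:W}.
\end{proof}

\subsection{A scalar potential}

In the rest of this section $\bar U$ depends only on $(x_1,t)$ and has constant tangential velocity. We write $x$ for $x_1$, $\bar v$ for $\bar u_1$, and $\langle\cdot\rangle$ for the integral over $x_2,\dots,x_n$. Put
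\[
\delta S=\langle K_{11}-\bar K_{11}+P-\bar P\rangle,\qquad q=\langle\hat K_{11}+\hat P\rangle\geq0,
\]
and
\[
Z(t)=\int_0^t(t-s)\int_\T\delta S(s)\,ds .
\]

\begin{lemm}\label{lem:potential}
There is $z\in C^1(\T\times[0,T])$, vanishing together with its gradient at $t=0$, such that $\int_\T z\,dx=Z$ and
\begin{equation}\label{eq:z}
z_{xx}=\langle\delta\rho\rangle,\qquad z_{xt}=-\langle\delta m_1\rangle,\qquad z_{tt}=\delta S .
\end{equation}
It satisfies
\begin{equation}\label{eq:L}
Lz:=z_{tt}+2\bar vz_{xt}+(\bar v^2-\bar c^2)z_{xx}=q .
\end{equation}
Moreover,
\begin{equation}\label{eq:gap}
J_T(U)-J_T(\bar U)=\int_0^T\omega_T''Z\,dt+\int_0^T\omega_T\int_{\T^n}\sum_{i\geq2}\hat K_{ii}\;dt .
\end{equation}
\end{lemm}

\begin{proof}
Both $\delta\rho$ and $\delta m$ have zero integral. Let $z(\cdot,t)$ be the periodic function with $z_{xx}=\langle\delta\rho\rangle$ and integral $Z(t)$. By the averaged equations \eqref{eq:relaxed}, first $z_{xt}+\langle\delta m_1\rangle$ and then $z_{tt}-\delta S$ is independent of $x$. Both have zero integral, which proves \eqref{eq:z}.

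Thus $z_x$ and $z_t$ are primitives in $x$ of functions which are weakly continuous in time in some $L^r$, $r>1$, and which vanish at $t=0$. Their integrals are $0$ and $Z'$. Hence they are jointly continuous and vanish at $t=0$.

Equation \eqref{eq:L} follows from \eqref{eq:expand}. For $i\geq2$ the linear terms of $K_{ii}-\bar K_{ii}$ have constant coefficients, so they integrate to zero. The remaining part of $J_T(U)-J_T(\bar U)$ is $\int\omega_TZ''\,dt$. Since $Z=O(t^2)$ and $Z'=O(t)$, two integrations by parts give \eqref{eq:gap}.
\end{proof}

\subsection{Wave fans}

Let $\bar U$ be a Riemann solution; see \cite{Da2} for its structure. We set
\[
\lambda_\pm=\bar v\pm\bar c,\qquad D_\pm=\dt+\lambda_\pm\partial_x .
\]
Each jump emits a wave of the family $\lambda_-$ and, to its right, a wave of the family $\lambda_+$. Each wave is a Lax shock or a centered fan. We regard an absent wave as a fan of zero width. Between the two waves lies either vacuum or a constant state of positive density. In the second case we call that open sector a \emph{middle wedge}. By the Lax inequalities, the speeds of its sides belong to the interval $[\lambda_-,\lambda_+]$ of its own state.

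\begin{lemm}\label{lem:outer}
Outside the middle wedges, and on their sides, $z\geq0$.
\end{lemm}

\begin{proof}
Where $\bar U$ is smooth we have $D_-D_+z=Lz+(D_-\lambda_+)z_x$. In a constant region, in a fan of the family $\lambda_-$, and in a vacuum sector, $D_-\lambda_+=0$. In each of these regions, the continuous function $D_+z$ is therefore nondecreasing along the $\lambda_-$-characteristics.

Consider first a constant region which has an initial interval as its base. Its left side has speed at least $\lambda_+$ and its right side has speed at most $\lambda_-$. Backward characteristics of both families thus stay in the region until $t=0$. We get $D_+z\geq0$, and then $z\geq0$.

In a fan of the family $\lambda_-$, the $\lambda_-$-characteristics are rays from the center, where $\nabla z=0$. Hence $D_+z\geq0$. Along a $\lambda_+$-characteristic, the slope $\xi$ of these rays satisfies $t\,d\xi/dt=2\bar c$. Traced backward from an interior point, such a characteristic therefore reaches the adjacent initial constant region at a positive time. So $z\geq0$ in the fan. Fans of the other family are treated symmetrically.

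In a vacuum sector, $D_+=D_-$ is the derivative along rays, and we integrate twice from the center. The boundaries of all these regions are covered by continuity.
\end{proof}

\section{A criterion for positivity in a wedge}

Between two shocks, backward characteristics are reflected infinitely many times, with a change of sign at each reflection. The argument above does not apply there. We show that positivity survives after averaging against $t^{-2}\,dx\,dt$. This is the reason for the choice \eqref{eq:weight}.

\begin{propos}\label{prop:wedge}
Let $-1\leq\alpha<\beta\leq1$ and $\mathcal W=\{\alpha t<x<\beta t,\ 0<t<\tau\}$. Let $z\in C^1(\overline{\mathcal W})$ vanish at the origin and be nonnegative on the two sides. If $z_{tt}-z_{xx}\geq0$ in $\mathcal W$ in the sense of distributions, then
\[
\iint_{\mathcal W}\frac{z}{t^2}\,dx\,dt\geq0 .
\]
\end{propos}

\begin{proof}
The integral converges absolutely because $z=O(t)$.

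\emph{Step 1: a concave dual solution.} Assume $-1<\alpha<\beta<1$. Let $\chi=\mathbf 1_{]0,\tau[}$ and
\[
r=\frac{1-\alpha}{1-\beta}>1,\qquad s=\frac{1+\beta}{1+\alpha}>1 .
\]
For $t>0$ define the locally finite sums
\begin{align*}
f(t)&=\sum_{k\geq0}\big[\chi((rs)^kt)-\chi(s(rs)^kt)\big],\\
g(t)&=\sum_{k\geq0}\big[\chi((rs)^kt)-\chi(r(rs)^kt)\big].
\end{align*}
Since $\chi$ is nonincreasing, $f,g\geq0$. By telescoping,
\begin{equation}\label{eq:fg}
f(t)+g(st)=\chi(t)=f(rt)+g(t).
\end{equation}
In particular $f,g\leq1$.

Let $F,G,H$ be the $C^1$ functions on $]0,\infty[$ which vanish for $t\geq\tau$ and satisfy
\[
t^2F''=f,\qquad t^2G''=g,\qquad t^2H''=\chi .
\]
They are convex, and their first derivatives are bounded by $1/t$. Dividing \eqref{eq:fg} by $t^2$ and integrating twice gives
\[
F(t)+G(st)=H(t)=F(rt)+G(t).
\]
Consequently the function
\[
\mu(x,t)=H(t)-F\Big(\frac{t-x}{1-\beta}\Big)-G\Big(\frac{t+x}{1+\alpha}\Big)
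\]
vanishes on both sides of $\mathcal W$. It vanishes with its gradient on the top, and $\mu_{tt}-\mu_{xx}=t^{-2}$ in $\mathcal W$.

The function $\mu$ is concave in $x$. Hence $\mu\geq0$, with $\mu_x\geq0$ on the left side and $\mu_x\leq0$ on the right side. We also have $|\nabla\mu|\le C/t$ and, more precisely,
\begin{equation}\label{eq:flux}
\Big(1-\frac{x^2}{t^2}\Big)|\mu_x|\leq\Big(1-\frac{x^2}{t^2}\Big)\Big(\frac1{t-x}+\frac1{t+x}\Big)=\frac2t .
\end{equation}

\emph{Step 2: integration by parts.} We have $\iint(z_x\zeta_x-z_t\zeta_t)\geq0$ for every nonnegative Lipschitz function $\zeta$ which vanishes on $\partial\mathcal W$. Indeed, it suffices to test with mollifications of $(\zeta-\varepsilon)_+$.

Take for $\zeta$ the function $\mu$, cut off at times of order $\varepsilon$. Since $\mu=O(1+|\log t|)$, the cutoff contributes $O(\varepsilon|\log\varepsilon|)$. So the inequality holds for $\zeta=\mu$.

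Now apply Green's formula on $\mathcal W\cap\{t>\varepsilon\}$. The term on $\{t=\varepsilon\}$ is $O(\varepsilon)$. On the side $x=\xi t$ we have $\mu_t=-\xi\mu_x$. We obtain
\[
\iint_{\mathcal W}\frac z{t^2}\geq\sum_{\xi\in\{\alpha,\beta\}}\int_0^\tau(1-\xi^2)\,\big(|\mu_x|\,z\big)(\xi t,t)\,dt .
\]
So far the sign of $z$ on the sides has not been used. If $z\geq-\varepsilon t$ there, then \eqref{eq:flux} bounds the right-hand side below by $-4\varepsilon\tau$. Taking $\varepsilon=0$ proves the proposition when $-1<\alpha<\beta<1$.

\emph{Step 3: characteristic sides.} In general, apply Step 2 with $\alpha+\varepsilon$ and $\beta-\varepsilon$. On the new sides $z\geq-C\varepsilon t$, because $z$ is Lipschitz. Let $\varepsilon\to0$.
\end{proof}

\section{Localized dual solutions}

In this section and the next, $\bar U$ is a shock front solution. Let $y$ be the signed distance to $\Sigma_t$, positive downstream, and let $\nu=\nabla y$. Then $w_\pm=y_t+\bar u_\pm\cdot\nu$ on the front. Three acoustic characteristics leave the front backward in time. Their speeds relative to the front are
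\[
\ell_1=w_-+c_->\ell_2=w_--c_->0>\ell_3=w_+-c_+ .
\]
The first two lie upstream and the third lies downstream. We put
\[
\theta_2=\frac{c_-+c_++w_+-w_-}{2c_-},\qquad\theta_1=1-\theta_2,\qquad\theta_3=1 .
\]
A direct computation gives
\begin{equation}\label{eq:theta}
\theta_1\ell_1+\theta_2\ell_2=2w_--w_+-c_+,\qquad \theta_1+\theta_2\frac{\ell_1}{\ell_2}=\frac{w_++c_+}{\ell_2}>0 .
\end{equation}

For strong shocks $\theta_2$ may be negative. Nevertheless, if $h$ is concave and nondecreasing with $h(0)=0$, then for $d\geq0$
\begin{equation}\label{eq:concave}
\theta_1h(d/\ell_1)+\theta_2h(d/\ell_2)\geq\min\Big(1,\frac{w_++c_+}{\ell_2}\Big)\,h(d/\ell_1).
\end{equation}
For $\theta_2\geq0$ this follows from monotonicity. For $\theta_2<0$ it follows from $h(d/\ell_2)\leq(\ell_1/\ell_2)h(d/\ell_1)$ and \eqref{eq:theta}.

\subsection{Planar fronts}

\begin{lemm}\label{lem:planar}
Under the assumptions of Theorem \ref{th:front}(ii), $Z(\tau)\geq0$ for all sufficiently small $\tau$, uniformly in $U$. If $Z(\tau)=0$, then $q$ vanishes off the shocks on $\T\times\,]0,\tau[$.
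\end{lemm}

\begin{proof}
Off the shocks, we solve backward from $t=\tau$ the adjoint equation
\[
\mu_{tt}+(2\bar v\mu)_{xt}+\big((\bar v^2-\bar c^2)\mu\big)_{xx}=0,\qquad \mu(\cdot,\tau)=0,\quad\mu_t(\cdot,\tau)=-1 .
\]
On the shocks we require that $\mu=0$ on both sides and that $(w^2-c^2)\mu_y$ have the same value on both sides. This gives one condition downstream and two upstream, one for each entering characteristic.

The equation is a diagonal linear system for $D_+\mu$ and $D_-\mu$, in which $D_\mp(D_\pm\mu)$ is a linear combination of $\mu$ and $\nabla\mu$ with bounded coefficients. The method of characteristics yields a Lipschitz solution, bounded in the Lipschitz norm uniformly in $\tau$. Its gradient is continuous except on the shocks and on the three backward characteristics from the endpoint of each shock. Along its own characteristic, each of $D_\pm\mu$ changes by $O(\tau)$.

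It follows that, in each of the resulting sectors, $\nabla\mu$ is within $O(\tau)$ of the constant value it takes when the coefficients are frozen at the endpoint of the shock. With $h(\sigma)=\min(\tau-t,\sigma)$, the frozen solution is
\[
h(|y|/|\ell_3|)\ \text{ downstream},\qquad\theta_1h(|y|/\ell_1)+\theta_2h(|y|/\ell_2)\ \text{ upstream}.
\]
Indeed, by \eqref{eq:theta} its slopes in $|y|$ at the shock are $1/(c_+-w_+)$ and $(w_++c_+)/(w_-^2-c_-^2)$, as the jump condition requires.

Both slopes are positive. So for small $\tau$, $\mu$ is bounded below by a multiple of $|y|$ in the two sectors adjacent to a shock. Outside all the sectors, $D_\pm\mu=-1+O(\tau)$, and hence $\mu\geq(\tau-t)/2$. In the sector between the two upstream characteristics, $\mu$ is at least a multiple of $\tau-t$ at both ends. There it differs from its linear interpolant in $x$ by $O(\tau(\tau-t))$. Thus $\mu>0$ off the shocks for $t<\tau$.

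Consider the field $X$ with components
\[
X^t=\mu_t+(2\bar v\mu)_x,\qquad X^x=\big((\bar v^2-\bar c^2)\mu\big)_x,
\]
defined off the shocks. It is divergence-free there. On a shock of speed $\sigma$ we have $X^x-\sigma X^t=(w^2-c^2)\mu_x$, which has no jump. So $X$ is divergence-free in the whole strip.

We test \eqref{eq:L} with $\mu$ in each smooth region. Since $\mu$ vanishes on the shocks and at $t=\tau$, and since $z$ and $\nabla z$ vanish at $t=0$, we find
\[
\int_0^\tau\!\!\int_\T\mu\,q=-\int_0^\tau\!\!\int_\T(X^tz_t+X^xz_x)=-\int_\T (X^tz)(x,\tau)\,dx=Z(\tau). \qedhere
\]
\end{proof}

\subsection{Curved fronts}

From now on $\omega=\omega_T$. Fix $V\geq\max|\ell_i|$ and set
\[
N_T=\{d\leq VT\},\qquad h_T=\omega(t)-\omega(t+d/V).
\]
Then $h_T=\omega$ outside $N_T$, and $h_T\geq c\min(1,d/T)$ for $t\leq T/2$. Here and below, positive constants $c,C$ depend only on $\bar U$.

For a scalar $\varphi$ and a vector field $\psi$ we define, off the front,
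\begin{align*}
E_0&=\varphi_t-(\bar u\otimes\bar u):\nabla\psi+\bar c^2\div\psi+\omega\,(\bar c^2-|\bar u|^2),\\
E_1&=\nabla\varphi+\psi_t+(\nabla\psi+\nabla\psi^{\rm T})\bar u+2\omega\bar u .
\end{align*}

\begin{lemm}\label{lem:dual}
For small $T$ there are bounded functions $\varphi,\psi$, locally Lipschitz for $t>0$ and vanishing for $t\geq T$, and a function $\mu$, continuous for $t>0$ and equal to $\omega$ outside $N_T$, such that
\[
|E_0|+|E_1|+\big|\nabla\psi-(\mu-\omega)\,\nu\otimes\nu\big|\leq CT\omega,\qquad\mu\geq c\,h_T .
\]
\end{lemm}

\begin{proof}
Extend the traces of $\bar U$, and with them $\ell_i$ and $\theta_i$, constantly along the normals. Let $\Omega(t)=\int_t^\infty\omega$, so that $\Omega\leq T\omega$. Put
\[
l_1=(-\bar u_-\cdot\nu+c_-,\nu),\quad l_2=(-\bar u_-\cdot\nu-c_-,\nu),\quad l_3=(-\bar u_+\cdot\nu-c_+,\nu).
\]
We define
\begin{align*}
(\varphi,\psi)&=\Omega(t)\,(\bar c^2-|\bar u|^2,2\bar u)-\sum_i\theta_i\ell_i\,\Omega(t-y/\ell_i)\,l_i,\\
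\mu&=\omega(t)-\sum_i\theta_i\,\omega(t-y/\ell_i).
\end{align*}
The sums run over $i=1,2$ upstream and over $i=3$ downstream. Thus $-y/\ell_i=d/|\ell_i|$, and the sums are supported in $N_T$.

\emph{Continuity across the front.} Let $\bar u_{\rm tan}$ be the tangential velocity, which is continuous across a shock. The tangential part of $\psi$ is $2\Omega\bar u_{\rm tan}$. The two traces of $\psi\cdot\nu+2y_t\Omega$ are
\[
\Omega\,(2w_--\theta_1\ell_1-\theta_2\ell_2)\qquad\text{and}\qquad\Omega\,(2w_+-\ell_3),
\]
which agree by \eqref{eq:theta}. The two traces of $\varphi-y_t\,\psi\cdot\nu-\Omega\,(y_t^2-|\bar u_{\rm tan}|^2)$ are
\[
\Omega\,\big(c_-^2-w_-^2+(\theta_1+\theta_2)\ell_1\ell_2\big)\qquad\text{and}\qquad\Omega\,\big(c_+^2-w_+^2+\ell_3(w_++c_+)\big),
\]
and both vanish. So $\varphi$ and $\psi$ are continuous.

\emph{The residuals.} The derivative of $\Omega(t)$ cancels the last terms of $E_0$ and $E_1$. If all coefficients are frozen, then any function $k$ of $t-y/\ell_i$ satisfies
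\[
\nabla k=k_y\nu,\qquad k_t=-(\bar u\cdot\nu\pm \bar c)k_y,
\]
with the sign $+$ for $i=1$ and $-$ for $i=2,3$. Substitution shows that $k\,l_i$ then contributes nothing to $E_0$ or $E_1$. The contribution of these waves to $\nabla\psi$ is $(\mu-\omega)\nu\otimes\nu$.

The remaining terms come from derivatives of the smooth coefficients, or from the difference between $\bar U$ and its trace. They are bounded by $C(\Omega+d\,\omega\,\mathbf 1_{N_T})\leq CT\omega$.

\emph{Positivity.} The function $\mu$ vanishes on both sides of the front, so it is continuous. The lower bound is immediate downstream. Upstream it is \eqref{eq:concave} with $h(\sigma)=\omega(t)-\omega(t+\sigma)$.
\end{proof}

\section{The coercivity step}

The weight $h_T$ degenerates at the front. To control the error terms there, we use the energy inequality.

\begin{lemm}\label{lem:relative}
If $U$ is dissipative and $T$ is small, then $\int_{\T^n}e(t)\leq CT$ for a.e.\ $t\leq T$.
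\end{lemm}

\begin{proof}
Let $\bar\Lambda=\big(\frac{\bar c^2}{\gamma-1}-\frac{|\bar u|^2}2,\bar u\big)$ be the gradient of $\eta$ at $\bar U$. By \eqref{eq:expand},
\[
\frac12\tr\hat K+\frac{\hat P}{\gamma-1}=\frac12\tr K+\frac P{\gamma-1}-\eta(\bar\rho,\bar m)-\bar\Lambda\cdot W .
\]
The total energy of $\bar U$ is Lipschitz in time. Hence \eqref{eq:energy} gives
\[
\int e(t)\leq CT+C\Big|\int\bar\Lambda\cdot W(t)\Big| .
\]
Choose a smooth bounded $\Lambda$ whose space-time gradient is at most $C(1+T^{-1}\mathbf 1_{N_T})$, and which satisfies $|\Lambda-\bar\Lambda|\leq C\mathbf 1_{N_T}$. The sections of $N_T$ have volume $O(T)$, so by \eqref{eq:W}
\[
\int|\Lambda-\bar\Lambda||W|\leq\varepsilon\int e+C_\varepsilon T .
\]
Next, test the difference of the equations for $U$ and $\bar U$ with $\Lambda$. By \eqref{eq:expand} and \eqref{eq:W}, both $W$ and the difference of the fluxes are bounded by $C(1+e)$. Therefore
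\[
\Big|\int\Lambda\cdot W(t)\Big|\leq CT+\frac CT\int_0^t\!\int e .
\]
We fix $\varepsilon$ small and apply Gronwall's lemma on $[0,T]$.
\end{proof}

\begin{propos}\label{prop:coercive}
If $U$ is dissipative and $T$ is small, then
\[
J_T(U)-J_T(\bar U)\geq c\int_0^T\!\!\int h_T\,e-CT^3 .
\]
\end{propos}

\begin{proof}
Let $(\varphi,\psi)$ be a smooth test function which vanishes for $t\geq T$. We add its weak formulation for $U-\bar U$ to the difference of the functionals. By \eqref{eq:expand},
\begin{equation}\label{eq:identity}
J_T(U)-J_T(\bar U)=\iint(E_0\delta\rho+E_1\cdot\delta m)+\iint\big(\omega e+(\hat K+\hat PI):\nabla\psi\big).
\end{equation}
We use this with mollifications of the functions of Lemma \ref{lem:dual}, first on $[\varepsilon,T]$. The term at time $\varepsilon$ tends to zero with $\varepsilon$, because $(\varphi,\psi)$ is uniformly continuous and $W(\varepsilon)\rightharpoonup0$.

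The terms which are linear in $W$ pass to the limit by dominated convergence. In the last term of \eqref{eq:identity}, $\nabla\psi$ is within $CT\omega$ of the continuous field $(\mu-\omega)\nu\otimes\nu$. We may therefore pass to the limit up to an error $CT\iint\omega e$, even if $e$ charges the front.

Since $0\leq(\hat K+\hat PI):\nu\otimes\nu\leq e$, we obtain
\[
J_T(U)-J_T(\bar U)\geq\iint\min(\mu,\omega)\,e-CT\iint\omega\,(e+|W|),
\]
and $\min(\mu,\omega)\geq c\,h_T$.

It remains to estimate the error. Outside $N_T$ we have $h_T=\omega$, and for small $T$ the first inequality in \eqref{eq:W} gives
\[
CT(e+|W|)\leq\tfrac c2\,e+C'T^2 .
\]
On $N_T$, Lemma \ref{lem:relative} and \eqref{eq:W} show that the spatial integral of $e+|W|$ is at most $CT$. As $\int\omega\,dt=O(T)$, the proposition follows.
\end{proof}

\section{Construction of suitable competitors}

To prove Theorem \ref{th:only} we widen the shock into a thin sector which carries a defect. The construction is in the spirit of the fan subsolutions of \cite{CDK}.

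Since mass and momentum are conserved, we may change frame. We may thus assume that the shock stands at $x=x_1=0$, that the gas crosses it from left to right, and that the tangential velocity is zero. Then $j=\rho w$ and $S_0=j^2/\rho+p(\rho)$ have the same values on both sides. Set
\[
\Delta=\rho_+-\rho_->0,\qquad\rho_*=\frac{\rho_-+\rho_+}2 .
\]

Fix $V>w_++c_+$. For small $\varepsilon>0$ let $(s_1,s_2,s_3)=(-\varepsilon,\varepsilon,V)$ and
\[
k_1=\frac{\Delta V}{2(V+\varepsilon)},\qquad k_2=\frac{\Delta V}{2(V-\varepsilon)},\qquad k_3=-\frac{\Delta\varepsilon^2}{V^2-\varepsilon^2}.
\]
Then $\sum k_i=\Delta$ and $\sum k_is_i=\sum k_is_i^2=0$. Near the shock we define
\[
(\rho,m_1,S)=(\rho_-,j,S_0)+\sum_{i=1}^3k_i\,(1,s_i,s_i^2)\,\mathbf 1_{\{x>s_it\}},
\]
with zero tangential momentum. This triple solves $\rho_t+\partial_xm_1=0$ and $\dt m_1+S_x=0$, and it agrees with the shock outside $-\varepsilon t<x<Vt$. For a short time $T_1$ it can be inserted into the Riemann solution.

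\begin{lemm}\label{lem:defect}
For small $\varepsilon$, the defect $R=S-m_1^2/\rho-p(\rho)$ is positive in both new sectors.
\end{lemm}

\begin{proof}
In $|x|<\varepsilon t$ we have $R=S_0-j^2/\rho_*-p(\rho_*)+O(\varepsilon)$. This is positive because $j^2/\rho+p(\rho)$ is strictly convex in $\rho$ and equals $S_0$ at $\rho_\pm$.

In $\varepsilon t<x<Vt$ the state is $(\rho_+,j,S_0)+|k_3|(1,V,V^2)$. Hence
\[
R=|k_3|\big((V-w_+)^2-c_+^2\big)+O(\varepsilon^4)>0 . \qedhere
\]
\end{proof}

We obtain two relaxed solutions:
\begin{align*}
U^{\rm kin}:&\quad K=\frac{m\otimes m}\rho+R\,e_1\otimes e_1,\quad P=p(\rho);\\
U^{\rm pr}:&\quad K=\frac{m\otimes m}\rho,\quad P=p(\rho)+R .
\end{align*}
Here $e_1$ is the first coordinate vector. Their total energies differ from that of $\bar U$ by $O(\varepsilon)t$, while $\bar U$ loses energy at a fixed positive rate. So both are dissipative when $\varepsilon$ is small.

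\section{Proof of the main Theorems}

\begin{proof}[\textbf{Proof of Theorem \ref{th:riemann}}]
Let $U$ be a relaxed solution and set
\[
I(\tau)=\int_0^\tau t^{-2}Z(t)\,dt=\int_0^\tau\!\!\int_\T\frac z{t^2}\,dx\,dt,\qquad 0<\tau\le T .
\]
By Lemma \ref{lem:outer}, $z\geq0$ outside the middle wedges and on their sides. In a middle wedge the coefficients of \eqref{eq:L} are constant. A Galilean change of variables and a dilation in $x$ turn $L$ into $\dt^2-\partial_x^2$, and the speeds of the sides then lie in $[-1,1]$. By Proposition \ref{prop:wedge}, each wedge contributes a nonnegative amount to $I(\tau)$. Hence $I(\tau)\geq0$.

By \eqref{eq:weight} and \eqref{eq:gap},
\[
J_T(U)-J_T(\bar U)=\frac1T\int_0^TI(\tau)\,d\tau+\int_0^T\omega_T\int_{\T^n}\sum_{i\geq2}\hat K_{ii}\;dt\geq0 .
\]

Suppose that equality holds. Then $\hat K_{ii}=0$ for $i\geq2$, and $I\equiv0$. In particular $Z\equiv0$, and $z=0$ outside the wedges. As $z\in C^1$, its gradient vanishes on their sides as well.

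By \eqref{eq:z}, the functions $\langle\delta\rho\rangle$ and $\langle\delta m_1\rangle$ vanish outside the wedges and have zero integral across each of them. Since $\bar v$ and $\bar c$ are constant in each wedge, \eqref{eq:L} gives
\[
\int_\T q(t)=\int_\T\delta S(t)=Z''(t)=0\qquad\text{for a.e. }t .
\]
Thus $q=0$, and so $e=0$. Lemma \ref{lem:convex} yields $U=\bar U$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:selection}}]
The set of dissipative solutions is nonempty by \cite{BFH}. It is convex, because the equations are linear and the constraints are convex.

The bound \eqref{eq:energy} controls $K$ and $P$, and the equations give equicontinuity of $(\rho,m)$ in a negative Sobolev space. So every sequence of dissipative solutions has a subsequence along which $(\rho,m)$ converges weakly, uniformly in time, and $(K,P)$ converges weakly-$*$. The constraints pass to the limit by convexity. The functional $J_T$ is linear, and it is continuous for this convergence because $\omega_T\in L^1$. Its minimizers therefore form a nonempty, convex, sequentially compact set.

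On this set $\iint\eta(\rho,m)$ is lower semicontinuous and strictly convex in $(\rho,m)$. It is thus minimized by exactly one pair.

If $\bar U$ is a Lipschitz solution of positive density, we use the relative energy argument of Dafermos and DiPerna \cite{Da2}. Testing with the function $\bar\Lambda$ of Lemma \ref{lem:relative} gives, for every dissipative solution,
\[
\int\Big(\frac12\tr\hat K+\frac{\hat P}{\gamma-1}\Big)(t)\leq-\int_0^t\!\!\int(\hat K+\hat PI):\nabla\bar u .
\]
Gronwall's lemma yields $U=\bar U$. Finally, the Riemann solution is dissipative, so the last assertion follows from Theorem \ref{th:riemann}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:front}}]
Part (i) follows from Proposition \ref{prop:coercive} and the lower bound for $h_T$.

For (ii), Lemma \ref{lem:planar} gives $Z\geq0$ on $[0,T]$, so $J_T(U)\geq J_T(\bar U)$ by \eqref{eq:gap}. In case of equality, $Z\equiv0$ and $\hat K_{ii}=0$ for $i\geq2$. The same lemma shows that $q=0$ off the shocks, whence $W=0$ a.e. Then $z_{xx}=0$ and $Z=0$, so $z=0$ and $q=Lz=0$ everywhere. Therefore $e=0$ and $U=\bar U$.
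\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:only}}]
For both competitors of Section 7,
\[
A\tr K+BP=AS+(B-A)P .
\]
The integral of $S-\bar K_{11}-\bar P$ at time $t$ is $O(\varepsilon^2)t$. For $U^{\rm kin}$,
\[
\int(P-\bar P)(t)=2\varepsilon t\Big(p(\rho_*)-\frac{p(\rho_-)+p(\rho_+)}2\Big)+O(\varepsilon^2)t,
\]
and the bracket is negative. For $U^{\rm pr}$ we have $P=S-m_1^2/\rho$, so
\[
\int(P-\bar P)(t)=2\varepsilon t\,j^2\Big(\frac1{2\rho_-}+\frac1{2\rho_+}-\frac1{\rho_*}\Big)+O(\varepsilon^2)t,
\]
and the bracket is positive. We choose $U^{\rm kin}$ if $B>A$ and $U^{\rm pr}$ if $B<A$, and we take $\varepsilon$ small.
\end{proof}

\end{document}
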